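\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\pf}{\noindent{\sc Proof.} }
\newcommand{\done}{\hfill\rule{2mm}{3mm}\bigskip}

\begin{document}

\begin{center}
{\Large\bf Surgery and a Pointwise Converse to Bochner's Theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

This paper constructs metrics for which the curvature term $\RR^p$ in the
Weitzenb\"ock formula $\Delta^p=\nabla^*\nabla+\RR^p$ is positive at every
point. By Bochner's theorem, a closed manifold with such a metric has
$H^p(M;\R)=0$. We show that on large classes of simply connected manifolds
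this is the only obstruction. The main tool is a surgery theorem. For
$p\ge3$, the condition $\RR^p>0$ survives many surgeries for which the
cylindrical neck of Gromov and Lawson does not satisfy it.

To describe the problem, recall that $\RR^1$ is the Ricci curvature, and that
$\RR^p$ and $\RR^{n-p}$ are conjugate under the Hodge star, so that we may
take $p\le n/2$. Elworthy, Li and Rosenberg \cite{ELR} point out that the
topological meaning of $\RR^p>0$ is not understood for $p>1$. In particular,
one would like to know whether it restricts homotopy groups and integral
homology beyond what real cohomology detects.

Most earlier work gives consequences of positivity, or curvature conditions
which imply it. Restrictions on $\pi_1$ and $\pi_2$ coming from $\RR^2$ are
found in \cite{ELR,ER91}, and integral vanishing theorems under stronger,
extrinsic hypotheses are in \cite{ER96}. Sufficient conditions for $\RR^p>0$
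go back to Gallot and Meyer \cite{GM}; see \cite{Labbi,LMP,PW,Wink,Zhang} for
more recent ones. Much less is known about which manifolds carry such metrics.
Hoelzel \cite{Hoelzel}, extending \cite{GL,SY}, proved that an open convex
$O(n)$-invariant cone of curvature tensors is preserved by surgery on a
$q$-sphere, $q\le n-3$, if it contains the curvature of
$\R^{q+1}\times S^{n-q-1}$. For $\RR^p>0$ this holds only when $q\le p-2$. For
larger $q$ the cylinder has parallel $p$-forms. Starting from $S^n$, these
surgeries produce only manifolds with no homology at all in degrees
$p,\dots,n-p$.

In \S2 we compute $\RR^p$ for a different kind of neck, along which the surgery
sphere expands while the normal sphere shrinks. In \S3 we use it to prove
(Theorem \ref{surgery}) that for $3\le p\le n/2$, the condition $\RR^p>0$ is
preserved by every surgery of codimension $N+1$ with
\begin{equation}\label{nu}
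N>\nu(n,p):=\frac{4(p-1)(n-p)}{p^2},\qquad N\ne p,\ n-p.
\end{equation}
Nothing is assumed about the metric near the surgery sphere. The two excluded
values must be excluded, since these surgeries can turn $S^n$ into
$S^p\times S^{n-p}$. In the middle degree $n=2p$ we have $\nu<4$. Thus every
codimension from five on is allowed except $p+1$, whereas Hoelzel's theorem
needs codimension at least $p+2$.

In \S4 we prove the converse to Bochner's theorem (Theorem \ref{converse}). Let
$7\le p\le n/2$ and $n-2p\ne1,2,3$. There is an explicit integer $N(n,p)<4n/p$,
equal to $4$ if $n=2p$, for which
\[
M^n\ \mbox{\it has a metric with}\ \RR^p>0\quad\Longleftrightarrow\quad
H^p(M;\R)=0
\]
whenever the closed manifold $M$ is one of the following:
\begin{itemize}
\item an $(N(n,p)-1)$-connected boundary of a parallelizable manifold;
\item $X\times S^k$, for any simply connected $X$ and any $k\ge N(n,p)$;
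\item $X\#(-X)$, for any $(N(n,p)-1)$-connected $X$.
\end{itemize}
For instance, in the middle degree the converse holds for all closed
$3$-connected hypersurfaces of Euclidean space, and for all simply connected
products $X\times S^4$. Arbitrary torsion is allowed. This needs a second idea,
because torsion in degree $p$ forces handles of the forbidden index. We replace
them by families of handles parametrized by a lens space. It follows in
particular that $\RR^p>0$ puts no restriction on the finite abelian group
$\pi_p(M)$ of a $(p-1)$-connected manifold of large dimension.

Finally, \S5 discusses the hypotheses. Some bordism condition is necessary. We
do not know whether the higher connectivity is, and we do not obtain a
classification of all simply connected manifolds with $\RR^p>0$.

Several parts of the method have antecedents. Doubly warped necks were used for
Ricci curvature by Sha and Yang \cite{ShaYang} and by Wraith \cite{Wraith},
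under hypotheses on the metric near the surgery sphere, and for related
conditions in \cite{CW,RT}. The first step in \S3 is a variant of the initial
bending in \cite{GL,Hoelzel}. Changing a cross-section slowly along an
expanding end is familiar from negative curvature \cite{Ontaneda}. The families
of handles are analogous to Asimov's round handles \cite{Asimov}.

\section{Warped products and positivity of $\RR^p$}

In this section we find the curvature inequalities on which the surgery rests.
Several degrees can be treated at once. Fix a nonempty set
$P\subset\{3,\dots,n-3\}$ which is invariant under $d\mapsto n-d$, and put
$p=\min P$ and $\nu=\nu(n,p)$. Note that $\nu\ge 4(p-1)/p>2$.

\bigskip
\noindent{\bf Definition:} A metric is {\it $P$-positive} if $\RR^d>0$ at every
point for all $d\in P$.
\bigskip

Since $\RR^d$ is linear in the curvature tensor, the $P$-positive curvature
tensors form an open convex $O(n)$-invariant cone $\CC$. Suppose that the
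curvature operator is diagonal in the basis $e_i\wedge e_k$, for some
orthonormal frame $\{e_i\}$, with sectional curvatures $K_{ik}$. Then
$\RR^d=-\sum_{i<k}K_{ik}(e_i\wedge e_k)^2$, where $e_i\wedge e_k$ acts on forms
as an infinitesimal rotation. Hence each basis form $e^I$ is an eigenvector,
with eigenvalue
\begin{equation}\label{eig}
\sum_{i\in I}\ \sum_{k\notin I}K_{ik}.
\end{equation}
This sum is unchanged when $I$ is replaced by its complement.

The formula applies to a warped product $dt^2+\sum a_k(t)^2g_k$ in which $g_k$
has constant curvature $c_k$. Put $\alpha_k=a_k'/a_k$. The sectional curvatures
are
\begin{equation}\label{warp}
-\alpha_k'-\alpha_k^2,\qquad c_ka_k^{-2}-\alpha_k^2,\qquad -\alpha_k\alpha_l,
\end{equation}
for a plane spanned by $\partial_t$ and a vector in the $k$th factor, by two
vectors in the $k$th factor, and by vectors in two different factors,
respectively. For a general metric $g_k$, the curvature tensor is the one
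obtained with $c_k=0$, plus $a_k^{-2}$ times the curvature tensor of $g_k$.

\begin{lemma}\label{smooth}
Let $dt^2+\sum a_k(t)^2g_k$ be a warped product with closed fibers. Suppose
that the $a_k$ are $C^1$ near $t_0$, and that the metric is smooth and
$P$-positive on each of $\{t\le t_0\}$ and $\{t\ge t_0\}$. Then the $a_k$ can
be changed in an arbitrarily small neighborhood of $t_0$ to give a smooth
$P$-positive metric.
\end{lemma}

\pf Mollify the $a_k$, and patch with the original functions using a fixed
cutoff equal to $1$ near $t_0$. As the mollification parameter tends to zero,
the $1$-jets converge uniformly. The vector of second derivatives becomes
uniformly close either to its original value or, near $t_0$, to the segment
joining its two one-sided values at $t_0$. For a fixed $1$-jet the curvature is
affine in the second derivatives, and $\CC$ is open and convex. \done

Now let $n=1+q+N$, let $g_S$ be the unit metric on $S^N$, and consider
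\begin{equation}\label{neck}
dt^2+a(t)^2g_{\R^q}+f(t)^2g_S,\qquad a'>0,\quad -1<f'<0.
\end{equation}
We use $\tau=-\log f$ as a parameter and write a dot for $d/d\tau$. Set
\[
s=-f',\qquad \beta=\frac sf,\qquad \lambda=\frac{\dot a}{a},\qquad
\mu=-\frac{\dot s}{s},\qquad \theta=\frac1{s^2}-1.
\]
Then $d\tau=\beta\,dt$, $\dot\beta=(1-\mu)\beta$ and $a'/a=\lambda\beta$. In
particular,
\begin{equation}\label{ode}
\dot\theta=2\mu(1+\theta),\qquad \frac{d}{d\tau}\log(a\beta)=1+\lambda-\mu .
\end{equation}
Conversely, given initial values, a continuous piecewise smooth $\lambda(\tau)$
and a piecewise smooth $\mu(\tau)$ determine $C^1$ functions $a(t)$, $f(t)$. By
(\ref{warp}), the sectional curvatures divided by $\beta^2$ are
\begin{equation}\label{K}
\begin{gathered}
K_{tx}=-\dot\lambda-\lambda(1+\lambda-\mu),\qquad K_{tS}=-\mu,\\
K_{xx}=-\lambda^2,\qquad K_{xS}=\lambda,\qquad K_{SS}=\theta,
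\end{gathered}
\end{equation}
where $x$ and $S$ denote directions in $\R^q$ and $S^N$. For $d\in P$ with
$d\le q$, put $m=q+1-d$ and
\begin{align*}
A_d(\lambda,\mu)&=d\lambda\,(N-1+\mu-m\lambda),\\
B_d(\lambda,\mu)&=(N-m\lambda)\big((d-1)\lambda-\mu\big)-m\lambda(1+\lambda).
\end{align*}

\begin{lemma}\label{test}
Assume $q+1\notin P$, $0<\lambda\le2$ and $0\le\mu\le4$. For the metric
(\ref{neck}), each eigenvalue of $\beta^{-2}\RR$ in a degree belonging to $P$
is either one of the numbers
\[
A_d-d\dot\lambda,\qquad B_d-m\dot\lambda\qquad(d\in P,\ d\le q),
\]
or is at least $\theta-n^2(3\lambda+\mu+|\dot\lambda|)$.
\end{lemma}

\pf Suppose first that $I$ contains some but not all of the sphere directions.
Then (\ref{eig}) has at least one term $K_{SS}=\theta>0$. It has at most $n^2$
terms of the other types, and each is at most $3\lambda+\mu+|\dot\lambda|$ in
absolute value.

Otherwise, after passing to the complement, $I$ contains no sphere direction.
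Its size $d$ lies in $P$, so $d\le q$. If $I$ does not contain the $t$
direction, (\ref{eig}) equals
\[
d\,\big(K_{tx}+(m-1)K_{xx}+NK_{xS}\big)=A_d-d\dot\lambda.
\]
If it does, (\ref{eig}) equals
\[
mK_{tx}+NK_{tS}+(d-1)\big(mK_{xx}+NK_{xS}\big)=B_d-m\dot\lambda .
\]
\done

To close up the neck we will need the slope $a'=\lambda a\beta$ to become
small. For constant $\lambda$, (\ref{ode}) shows that this requires
$\mu>1+\lambda$. This is the source of the constant $\nu$.

\begin{lemma}\label{key}
Assume $N>\nu$, and put $\lambda_*=2/(p-2)$. There is a number $\mu_*$ with
$1+\lambda_*<\mu_*<4$ such that all the $A_d$ and $B_d$ are positive at
$(\lambda_*,\mu_*)$, and at $(\lambda,0)$ for $0<\lambda\le\lambda_*$. Moreover
$(d-1)N-m>0$.
\end{lemma}

\pf Put $m_0=q+1-p=n-N-p$, so that $1\le m\le m_0$ for each $d$ under
consideration. Since $(p-2)^2+4(p-1)=p^2$, the inequality $N>\nu$ is equivalent
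to
\[
N>(p-1)m_0\lambda_*^2 .
\]
As $(p-1)\lambda_*>2$, this gives $m\lambda_*<N/2$. Since $N\ge3$, we have
$A_d>0$ for $0<\lambda\le\lambda_*$ and $\mu\ge0$. Next,
\begin{align*}
B_d(\lambda_*,1+\lambda_*)&=(d-1)\lambda_*(N-m\lambda_*)-N(1+\lambda_*)\\
&\ge(p-1)\lambda_*(N-m_0\lambda_*)-N(1+\lambda_*)\\
&=N-(p-1)m_0\lambda_*^2>0.
\end{align*}
So we can take $\mu_*$ slightly larger than $1+\lambda_*\le3$. Since
$B_d(\lambda_*,\mu)$ decreases in $\mu$, also $B_d(\lambda_*,0)>0$. The
remaining claims follow because $B_d(\lambda,0)/\lambda=(d-1)N-m-dm\lambda$
decreases in $\lambda$. \done

\section{Surgery and positivity of $\RR^p$}

In this section we prove the surgery theorem, in a form which allows a family
of surgeries. Let $(Y,g_Y)$ be either a point, in which case we put $y=0$, or a
closed manifold of constant curvature $1$ and dimension $y\ge2$. Let $j\ge1$,
and set
\[
Q=S^j\times Y,\qquad V=D^{j+1}\times Y,\qquad q=j+y,\qquad N=n-q-1.
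\]
An embedding of $Q\times D^{N+1}$ in $M^n$ determines a manifold
\[
M'=\big(M\setminus (Q\times{\rm int}\,D^{N+1})\big)\ \cup_{Q\times S^N}\
(V\times S^N).
\]
When $Y$ is a point this is ordinary surgery, corresponding to a handle of
index $j+1=n-N$.

\begin{theorem}\label{surgery}
Let $M$ be a closed manifold with a $P$-positive metric. If $N>\nu$, and
neither $j+1$ nor $j+1+y$ lies in $P$, then $M'$ has a $P$-positive metric.
\end{theorem}

Taking $P=\{p,n-p\}$ and $Y$ a point gives the statement made at (\ref{nu}).
Surgery on $S^0$, which we have left out, is covered by
\cite[Theorem A]{Hoelzel}.

\bigskip
\pf Let $g$ be the given metric and $g_Q$ its restriction to $Q$. After an
isotopy, the embedding is given by the normal exponential map and an
orthonormal framing. Let $r$ be the distance to $Q$. Then $g$ agrees along $Q$
with the product metric $g_0=g_Q+dr^2+r^2g_S$. We build the new metric from the
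outside in, so the arclength $t$ increases as we move into the neck. The
warping functions will be $C^1$ and piecewise smooth, which is enough by Lemma
\ref{smooth}.

\medskip
\noindent{\it Step 1: Opening the neck.} For small $\delta,\epsilon>0$ put
\[
u=\epsilon r^{-\delta},\qquad v=-2n^2\delta u.
\]
First consider the model (\ref{neck}) with $t=-r$, $a=e^u$ and $f=re^v$. Here
$r\beta=1+2n^2\delta^2u$ and $s=e^v(1+2n^2\delta^2u)$. Writing $w=\delta u$, we
find that up to errors $O(u^2)$,
\[
\lambda=w,\qquad\dot\lambda=\delta w,\qquad\mu=2n^2\delta(1-\delta)w,\qquad
\theta=4n^2(1-\delta)w .
\]
As $\delta\to0$, the coefficients of $w$ in the three expressions of Lemma
\ref{test} tend to $d(N-1)$, $(d-1)N-m$ and $n^2$. These are positive by Lemma
\ref{key}. Fix $\delta<1/4$ so small that the coefficients themselves are
positive. The curvature tensor of the model is then
\begin{equation}\label{model}
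r^{-2}u\,\big(R_1+O(u)\big)
\end{equation}
for a fixed $R_1\in\CC$, up to the choice of orthonormal frame.

Now consider on $M$, near $Q$, the metric
\begin{equation}\label{ghat}
\hat g=g+(e^{2u}-1)g_Q+(e^{2v}-1)r^2g_S .
\end{equation}
We claim that where $u$ and $r$ are small,
\begin{equation}\label{add}
R(\hat g)=R(g)+r^{-2}u\,\big(R_1+O(u)+O(r)\big),
\end{equation}
with constants independent of $\epsilon$. At a point with $r=\rho$, take normal
coordinates for $g_Q$ centered at the foot point, and Cartesian coordinates on
$D^{N+1}$. Divide the coordinates by $\rho$ and the metrics by $\rho^2$. For a
$2$-jet $J$ of a metric, let $\Phi(J)$ be its curvature tensor in the
Gram--Schmidt frame. This is a smooth function of $J$, and it vanishes at the
Euclidean jet $J_0$. The jet of the model is $J_0+J_1$ with $J_1=O(u)$. The jet
of $g$ is $J_0+J_2$ with $J_2=O(\rho)$. The jet of $\hat g$ is
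$J_0+J_1+J_2+O(\rho u)$. By Taylor's theorem,
\[
\Phi(J_0+J_1+J_2)=\Phi(J_0+J_1)+\Phi(J_0+J_2)+O(|J_1|\,|J_2|).
\]
Together with (\ref{model}), this gives (\ref{add}).

Fix $u_0$ and $r_0$ so small that the last factor in (\ref{add}) lies in a
compact subset of $\CC$ for $u\le u_0$ and $r\le r_0$. We also require that the
values $\lambda_0$, $\theta_0$ of $\lambda$, $\theta$ at $u=u_0$ satisfy
\begin{equation}\label{start}
0<\lambda_0<\lambda_*,\qquad 3n^2\lambda_0<\theta_0<1.
\end{equation}
Let $r_\epsilon=(\epsilon/u_0)^{1/\delta}$ be the radius at which $u=u_0$.
Since $\CC$ is a convex cone, $\hat g$ is $P$-positive for
$r_\epsilon\le r\le r_0$. On $r_0\le r\le2r_0$ we join $\hat g$ to $g$ by a
fixed cutoff. This preserves positivity when $\epsilon$ is small.

On $r_\epsilon\le r\le3r_\epsilon$, replace $g$ in (\ref{ghat}) by
$g_0+\psi(r/r_\epsilon)(g-g_0)$, where $\psi$ is $0$ near $1$ and $1$ near $3$.
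This changes the rescaled jets by $O(r_\epsilon)$. In this region
$u\ge3^{-\delta}u_0$, so positivity again persists for small $\epsilon$. Near
$r=r_\epsilon$ the metric is now exactly
\begin{equation}\label{exact}
dt^2+a^2g_Q+f^2g_S.
\end{equation}
At $r=r_\epsilon$ we have $\lambda=\lambda_0$, $\theta=\theta_0$ and
$a\beta\ge1/r_\epsilon$. We discard the region $r<r_\epsilon$ and continue
(\ref{exact}) by prescribing $\lambda$ and $\mu$.

\medskip
\noindent{\it Step 2: Thinning the normal sphere and changing the metric on
$Q$.} Throughout this step $\mu\le1$. Thus $a\beta\ge1/r_\epsilon$ by
(\ref{ode}), and the curvature of $g_Q$ contributes only $O(r_\epsilon^2)$ to
$\beta^{-2}R$. We make three moves, with constants independent of $\epsilon$,
and check them for flat $Q$ by Lemmas \ref{test} and \ref{key}.

(a) Keep $\lambda=\lambda_0$ and let $\mu$ be a constant $\mu_0\in(0,1)$. By
(\ref{start}) we can take $\mu_0$ so small that all $B_d(\lambda_0,\mu_0)>0$
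and $\theta_0>n^2(3\lambda_0+\mu_0)$. By (\ref{ode}), $\theta$ increases
without bound. Stop when $\theta=11n^2$. From now on $\theta\ge11n^2$ and
$3\lambda+\mu+|\dot\lambda|\le10$, so only $A_d$ and $B_d$ matter.

(b) Put $\mu=0$ and increase $\lambda$ from $\lambda_0$ to $\lambda_*$ at a
constant rate $\dot\lambda\le1$. The functions $A_d(\lambda,0)$ and
$B_d(\lambda,0)$ have a positive minimum on this interval, so positivity holds
if the rate is small.

(c) Keep $\mu=0$ and $\lambda=\lambda_*$ on an interval
$\tau_1\le\tau\le\tau_1+T$. Let $h$ be the product of the unit metric on $S^j$
and $g_Y$. Choose a smooth path of metrics $h_z$, $0\le z\le1$, from $g_Q$ to
$h$, constant near its ends, and replace $g_Q$ by $h_{(\tau-\tau_1)/T}$. At a
point with $\tau=\tau_0$, multiply the metric by $\beta(\tau_0)^2$. Use as
coordinates $\sigma=\tau-\tau_0$, and $(a\beta)(\tau_0)$ times normal
coordinates for the current metric on $Q$. Up to $O(T^{-1}+r_\epsilon)$, the
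$2$-jet is that of the fixed metric
\[
e^{-2\sigma}d\sigma^2+e^{2\lambda_*\sigma}g_{\R^q}+s^2e^{-2\sigma}g_S,
\qquad s^{-2}=1+11n^2,
\]
which is $P$-positive. We fix $T$ large accordingly.

In all three moves, the curvature divided by $\beta^2$ lies within
$O(r_\epsilon)$ of a compact subset of $\CC$ which does not depend on
$\epsilon$. We now fix $\epsilon$ small enough for Steps 1 and 2.

\medskip
\noindent{\it Step 3: Reducing the slope.} Continue $dt^2+a^2h+f^2g_S$ with
$\lambda=\lambda_*$ and $\mu=\mu_*$. The curvature of $h$ is no longer
negligible, but by (\ref{warp}) it only adds nonnegative terms to (\ref{eig}).
So the metric stays $P$-positive for all $\tau$, by Lemmas \ref{test} and
\ref{key}. Since $\mu_*>1+\lambda_*$, (\ref{ode}) shows that $a'\to0$. Clearly
also $f/a\to0$.

Let $\eta>0$ be small, stop when $a'=\eta$, and rescale the whole metric so
that $a=1$ there. Call this level $t=0$, and put $\kappa=1/\lambda_*$. Then
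\[
a(0)=1,\qquad f(0)\le1,\qquad \frac{a'}{a}(0)=\eta,\qquad
\frac{f'}{f}(0)=-\kappa\eta .
\]

\medskip
\noindent{\it Step 4: Closing up.} Continue with a metric
\[
dt^2+a_1^2g_{S^j}+a_2^2g_Y+a_3^2g_S,\qquad a_1(0)=a_2(0)=1,\quad a_3(0)=f(0),
\]
omitting the $g_Y$ term if $Y$ is a point. On $0\le t\le1$, let the logarithmic
derivatives $(\alpha_1,\alpha_2,\alpha_3)$ move linearly
\[
\mbox{from}\quad \eta\,(1,\,1,\,-\kappa)\quad\mbox{to}\quad
\eta\,(-\kappa N,\,\tfrac12,\,0).
\]
Then all $a_k\le2$ if $\eta$ is small. In (\ref{eig}) we may assume that $I$
omits the $t$ direction. Suppose that it contains $i_1,i_2,i_3$ directions from
the three factors. By (\ref{warp}) the eigenvalue is
\[
\eta\Big[(1+\kappa N)i_1+\tfrac12i_2-\kappa i_3\Big]
+\frac{i_1(j-i_1)}{a_1^2}+\frac{i_2(y-i_2)}{a_2^2}+\frac{i_3(N-i_3)}{a_3^2}
+O(\eta^2).
\]
If $i_1\ge1$ or $i_3=0$, the bracket is at least $1/2$. If $i_1=0$ and $i_3>0$,
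one of the fractions is at least $1/4$, unless $i_3=N$ and $i_2\in\{0,y\}$. In
that last case $n-|I|$ is $j+1+y$ or $j+1$, which the hypothesis excludes. So
the metric is $P$-positive on $0\le t\le1$ when $\eta$ is small.

For small $\eta$ we also have $-1<a_1'(1)<0<a_2'(1)<1$ and $a_3'(1)=0$. We can
therefore continue the three functions in a $C^1$ way to an interval $[1,t_1]$
by
\[
a_1=c_1\sin\frac{t_1-t}{c_1},\qquad a_2=c_2-c_3(t_1-t)^2,\qquad a_3=a_3(1),
\]
with $c_1,c_2,c_3>0$ and $t_1-1<\pi c_1/2$. At $t=t_1$ the sphere $S^j$ closes
up smoothly. This piece is the Riemannian product of $V$ and a round $S^N$. By
(\ref{warp}), all the curvatures $K_{ik}$ of $V$ are positive, and they have
positive limits at $t_1$. Hence (\ref{eig}) is positive unless
$|I|\in\{0,N,q+1,n\}$. None of these numbers lies in $P$. This completes the
metric on $M'$. \done

Starting from round spheres and attaching one handle at a time gives the
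following result, in which the fundamental group is arbitrary.

\begin{corollary}\label{handles}
Suppose that a compact manifold $W^{n+1}$ has a handle decomposition in which
every index $k$ satisfies $k\notin P$ and $k<n-\nu$. Then $\partial W$ has a
$P$-positive metric.
\end{corollary}

\noindent{\bf Example:} The link of an isolated singularity of a complex
hypersurface in ${\bf C}^{k+1}$ has dimension $n=2k-1$. For $k\ge3$ it bounds a
manifold built from a ball and $k$-handles \cite{MilnorS}. Since
$\nu(n,7)<(n-7)/2$, every such link with $k\ge9$ has a single metric with
$\RR^d>0$ for all $7\le d\le k-2$.

\section{Torsion and the converse to Bochner's theorem}

In this section we replace the hypothesis on handles in Corollary \ref{handles}
by a hypothesis on real homology.

Call a compact cobordism $(Z;M,M')$ {\it simple} if $Z$, $M$ and $M'$ are
connected and simply connected. We use Smale's theorem in the following form
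\cite{Smale}, \cite[Ch.~VIII]{Kosinski}. A simple cobordism of dimension at
least $6$ has a handle decomposition whose chain complex is a direct sum of
elementary complexes. There is one $r$-handle for each summand $\Z$ of
$H_r(Z,M)$. For each summand $\Z/\ell$ there is a {\it torsion pair}, that is,
an $r$-handle and an $(r+1)$-handle with incidence number $\ell$.

Theorem \ref{surgery} cannot be applied to a torsion pair if $r$ or $r+1$ lies
in $P$. The next lemma gives another decomposition. Let $L$ be a
$3$-dimensional lens space with fundamental group $\Z/\ell$. An {\it
$L$-handle of index $k$} is a copy of $D^k\times L\times D^{n-2-k}$ attached
along $S^{k-1}\times L\times D^{n-2-k}$. Its effect on the boundary is the
surgery of \S3 with $Y=L$ and $j+1=k$.

\begin{lemma}\label{torsion}
Let $(Z^{n+1};M,M')$ be a simple cobordism with $n\ge14$. Suppose that
$H_r(Z,M)=\Z/\ell$ for some $4\le r\le n-4$, and that the other relative
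homology groups vanish. Then $Z$ is obtained from $M\times[0,1]$ by attaching,
in order, a handle of index $r-2$, an $L$-handle of index $r-1$, and a handle
of index $r+3$.
\end{lemma}

\pf By duality, $H_*(Z,M')$ is $\Z/\ell$ in degree $n-r$. Turning a
decomposition of the stated form upside down also replaces $r$ by $n-r$. So we
may assume $r\le n/2$. Put $j=r-2\ge2$, $V=D^{j+1}\times L$ and
$Q=S^j\times L$.

Let $B\subset Z$ be a small half-ball about a point of $M$. Remove from $Z$ a
tubular neighborhood of a standard $j$-disk in $B$ with boundary in $M$. This
splits off a $j$-handle and leaves a simple cobordism $(Z_1;M_1,M')$. Its only
relative homology groups are
\[
H_{j+1}(Z_1,M_1)=\Z,\qquad H_{j+2}(Z_1,M_1)\cong H_r(Z,M)=\Z/\ell .
\]
The pair $(V,Q)$ has the same groups in these degrees, and in addition a copy
of $\Z$ in degree $j+4$. We will embed $(V,Q)$ in $(Z_1,M_1)$ so as to carry
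the homology.

\medskip
\noindent{\it A map of pairs.} By the Hurewicz theorem, $(Z_1,M_1)$ is
$j$-connected, $\pi_{j+1}(Z_1,M_1)=\Z$ and $\pi_r(Z,M)=\Z/\ell$. By general
position the last group equals $\pi_r(Z\setminus B,M\setminus B)$, which maps
to $\pi_r(Z_1,M_1)$. Hence there are classes $\xi_1\in\pi_{j+1}(Z_1,M_1)$ and
$\xi_2\in\pi_{j+2}(Z_1,M_1)$ which generate the two homology groups, with
$\ell\xi_2=0$.

Since $L$ is parallelizable, the attaching map of its top cell is stably
trivial. By Freudenthal's theorem it is already trivial after $j\ge2$
suspensions. Therefore
\[
A:=Q/(\{*\}\times L)\ \simeq\ S^j\vee\Sigma^jL\ \simeq\
S^j\vee(S^{j+1}\cup_\ell e^{j+2})\vee S^{j+3}.
\]
Map $A$ to the homotopy fiber of $M_1\to Z_1$, using $\xi_1$ on the first
summand, an extension of $\xi_2$ on the second, and a constant on the third.
This is the same as a map $(CA,A)\to(Z_1,M_1)$, where $CA$ is the cone on $A$.
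The quotient map $Q\to A$ extends to a map $(V,Q)\to(CA,A)$, which is an
isomorphism on relative homology. The composite
\[
F:(V,Q)\to(Z_1,M_1)
\]
is an isomorphism on $H_{j+1}$ and $H_{j+2}$. As a map $V\to Z_1$ it is
null-homotopic.

\medskip
\noindent{\it An embedding.} The bundles $TV$ and $F^*TZ_1$ are trivial, so
there is a monomorphism from the first to the second with trivial complement.
Since $\dim Q<n$, we may assume that it is isometric and preserves the outward
normals along $Q$. Apply Hirsch's immersion theorem \cite{Hirsch}, first on $Q$
and then on $V$ relative to a collar. This deforms $F$, as a map of pairs, to a
neat immersion with trivial normal bundle. We take it to be self-transverse,
also on the boundary.

If $2(r+2)<n+1$, then $F$ is an embedding. Otherwise we push the double points
off the boundary, as in Hudson's embedding theorem \cite{Hudson}. In our range
of dimensions the argument is short. From $r\le n/2$ and $n\ge14$ we get
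\begin{equation}\label{range}
3r+6<2n.
\end{equation}
So there are no triple points, and the double points form a compact neat
submanifold $D\subset Z_1$ of dimension $e=2r+3-n\le3$.

Build $D$ from a collar of $\partial D$ by attaching handles. Let $C$ be the
core of the first handle, extended across the collar to a neat disk of
dimension $i\le e$. Its preimage consists of two disks $C_1,C_2\subset V$. Both
$(V,Q)$ and $(Z_1,M_1)$ are $(r-2)$-connected, and $e+1\le r-2$. Hence each
$C_k$ can be pushed into $Q$ across a half-disk $E_k\subset V$ of dimension
$i+1$. In turn, the disk $F(E_1)\cup F(E_2)$ can be pushed into $M_1$ across a
half-disk $\Delta\subset Z_1$ of dimension $i+2$, with a corner along $C$. By
(\ref{range}),
\[
2(e+1)<\dim V,\qquad (e+2)+\dim V<n+1,
\]
and also $2(e+2)<n+1$. So by general position the $E_k$ are embedded and
disjoint, and meet $F^{-1}(D)$ only in $C_k$. Likewise $\Delta$ is embedded,
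meets $F(V)$ only in $F(E_1)\cup F(E_2)$, and leaves each sheet in a normal
direction.

Remove from $Z_1$ a thin half-ball neighborhood of $\Delta$. Remove from $V$
its preimage, which consists of half-ball neighborhoods of $E_1$ and $E_2$.
Each manifold can be shrunk by an isotopy onto what remains of it. We thus
obtain a new immersion in the same homotopy class of maps of pairs, still with
trivial normal bundle. Its double point manifold is $D$ minus a tubular
neighborhood of $C$, and this has one handle fewer relative to its boundary.
After finitely many steps, $F$ is an embedding.

\medskip
\noindent{\it The complement.} A tubular neighborhood of $F(V)$ is an
$L$-handle of index $r-1$ attached to $M_1$. Let $(Z_2;M_2,M')$ be the rest of
$Z_1$. It is simple, because $V$ has codimension at least $3$ and
$\pi_1(Q)\to\pi_1(V)$ is onto. By excision and the exact sequence of a triple,
$H_*(Z_2,M_2)$ is $\Z$ in degree $j+5=r+3$ and is zero otherwise. By Smale's
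theorem, $Z_2$ consists of a single handle of index $r+3$. \done

\begin{theorem}\label{boundary}
Let $N_0>\nu$ be an integer. Let $W^{n+1}$ be a compact simply connected
manifold with boundary $M$, such that $(W,M)$ is $N_0$-connected and
$H_d(W;\R)=0$ for all $d\in P$. Assume that either

(i) $H_*(W;\Z)$ is torsion free, or

(ii) $p\ge7$, distinct elements of $P$ differ by at least $4$, and none of
$N_0$, $N_0+1$, $N_0+2$ lies in $P$.

\noindent Then $M$ has a $P$-positive metric.
\end{theorem}

\pf Since $N_0\ge3$, removing a ball from $W$ gives a simple cobordism from
$S^n$ to $M$. We have $H^i(W)\cong H_{n+1-i}(W,M)=0$ for $i>n-N_0$. So all
indices in Smale's decomposition lie between $2$ and $n-N_0$. In particular all
the intermediate levels are simply connected. A handle with index in $P$ must
belong to a torsion pair. In case (i) there are none, and Corollary
\ref{handles} applies.

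In case (ii), consider the torsion pairs of indices $(r,r+1)$ for which some
$d\in\{r,r+1\}$ lies in $P$. Then $6\le r\le n-7$ and $n\ge14$. The
$(r+1)$-handle of such a pair has incidence number zero with all the other
$r$-handles. By the Whitney trick \cite[Theorem 6.4]{MilnorH}, we can move it
off them. We can then reorder the handles so that the two members of each such
pair are consecutive. They form a simple cobordism, which we decompose by Lemma
\ref{torsion}.

It remains to check the hypotheses of Theorem \ref{surgery} for the three
resulting surgeries. The numbers which must lie outside $P$ are
\[
r-2,\qquad r-1,\qquad r+2,\qquad r+3.
\]
Each differs from $d$ by $1$, $2$ or $3$, so none lies in $P$. The normal
spheres have dimension at least $n-r-3\ge n-d-3$. Now $n-d\ge N_0$, because
there was a handle of index $d$. Since $n-d\in P$, condition (ii) gives
$n-d\ge N_0+3$. So the normal spheres have dimension at least $N_0>\nu$.

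Thus $M$ is obtained from the round sphere by a sequence of surgeries, to each
of which Theorem \ref{surgery} applies. \done

We now specialize to $P=\{p,n-p\}$, where $7\le p\le n/2$ and $n-2p\ne1,2,3$.
Define
\[
N(n,p)=\begin{cases}
p+1&\mbox{if }\lfloor\nu\rfloor+1\in\{p-2,\,p-1,\,p\},\\
\lfloor\nu\rfloor+1&\mbox{otherwise.}
\end{cases}
\]
For $p\ge7$ we have $\nu<(n-p)/2$, and always $\nu<4n/p-4$. It follows that
$N_0=N(n,p)$ satisfies (ii), that $N(2p,p)=4$, and that
\[
N(n,p)<4n/p,\qquad N(n,p)\le(n-2)/2 .
\]
Recall from \cite{ELR} that $\RR^p$ is {\it strongly stochastically positive}
on a closed manifold if $\Delta+\underline{\RR}^p>0$ on functions, where
$\underline{\RR}^p$ is the lowest eigenvalue of $\RR^p$.

\begin{theorem}\label{converse}
Let $7\le p\le n/2$ and $n-2p\ne1,2,3$, and put $N_0=N(n,p)$. Let $M^n$ be a
closed manifold of one of the following kinds:

(a) $M$ is $(N_0-1)$-connected and bounds a parallelizable manifold;

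(b) $M=X\times S^k$, with $X$ simply connected and $k\ge N_0$;

(c) $M=X\#(-X)$, with $X$ an $(N_0-1)$-connected manifold.

\noindent Then the following are equivalent:

(1) $M$ has a metric with $\RR^p>0$ at every point;

(2) $M$ has a metric with $\RR^p$ strongly stochastically positive;

(3) $H^p(M;\R)=0$.
\end{theorem}

\pf Clearly (1) implies (2), and (2) implies (3) by \cite{ER88}. Assume (3), so
that $b_p(M)=b_{n-p}(M)=0$. In each case we find a manifold $W$ to which
Theorem \ref{boundary} applies.

In case (b) take $W=X\times D^{k+1}$. In case (c) take $W=X_0\times[0,1]$,
where $X_0$ is $X$ minus an open ball. In both cases $(W,M)$ is
$N_0$-connected, and $H_d(M)\to H_d(W)$ is onto for every $d$.

In case (a), let $W$ be a parallelizable manifold bounded by $M$. By surgery in
the interior \cite[Theorem 5.5]{KM}, we can make $W$
$\lfloor(n-1)/2\rfloor$-connected, keeping it stably parallelizable. Then $W$
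is $N_0$-connected, and so is the pair $(W,M)$.

If $n\ge2p+4$, then $W$ is $(p+1)$-connected. Hence $b_p(W)=0$, and
\[
b_{n-p}(W)=b_{p+1}(W,M)\le b_{p+1}(W)+b_p(M)=0 .
\]

If $n=2p$, then $W$ is $(p-1)$-connected, and we must still kill $b_p(W)$.
Represent a class of infinite order in $H_p(W)$ by an embedded sphere. Its
normal bundle is trivial, and can be framed so that surgery keeps $W$ stably
parallelizable \cite[\S5]{KM}. The surgery also keeps $W$ $(p-1)$-connected.
Since $b_p(M)=0$, the class is nonzero in $H_p(W,M;\R)$. By duality it has
nonzero intersection number with some class in $H_{p+1}(W)$. The meridian of
the sphere therefore has finite order in the homology of the complement, so the
surgery lowers $b_p(W)$ by one. After finitely many steps $b_p(W)=0$. \done

\noindent{\bf Examples:} (1) Let $p\ge7$, and let $K$ be any finite simply
connected complex with $H^p(K;\R)=0$. For large $n$, Theorem \ref{boundary}
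applies to a smooth regular neighborhood $W$ of $K$ in $\R^{n+1}$. So
$M=\partial W$ has a metric with $\RR^p>0$, and the map $M\to K$ is
$(n-\dim K)$-connected. Thus, in large dimensions, the vanishing of $b_p$ is
the only restriction that $\RR^p>0$ puts on the low-dimensional homotopy type
of a simply connected manifold. Taking $K$ to be a Moore space gives
$(p-1)$-connected examples in which $\pi_p(M)=H_p(M;\Z)$ is any prescribed
finite abelian group.

(2) Let $X$ be a closed simply connected manifold with torsion free homology,
and let $n=\dim X+k$, where $k>\nu(n,p)$ for some $3\le p\le n/2$. Since
$\nu(n,p)$ decreases in $p$, Theorem \ref{boundary}(i) gives one metric on
$X\times S^k$ with the following property. For $p\le d\le n-p$, the operator
$\RR^d$ is positive everywhere if and only if $b_d(X\times S^k)=0$. For
instance, let $X$ be a smooth complex projective hypersurface of odd complex
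dimension $l\ge3$ and of any degree. Then $X\times S^4$ has a metric with
$\RR^{l+2}>0$.

\section{Remarks on the hypotheses}

The trace of $\RR^p$ is a positive multiple of the scalar curvature. In each
dimension $8k+1$ or $8k+2$ with $k\ge1$, some homotopy sphere has no metric of
positive scalar curvature \cite{Hitchin}. Homotopy spheres are stably
parallelizable \cite{KM}. So in Theorem \ref{converse}(a) it is not enough to
assume that $M$ is stably parallelizable. However, the framed bordism groups
are finite in positive dimensions. Hence if $M$ is stably parallelizable and
$(N_0-1)$-connected, with $b_p(M)=0$, then the connected sum of some number of
copies of $M$, depending only on $n$, has a metric with $\RR^p>0$.

The constant $\nu$ is the best possible for the neck of Step 3 over a flat
cross-section. Indeed,
\[
\lambda^{-2}B_p(\lambda,1+\lambda)
=N\Big(\frac{p-2}{\lambda}-\frac1{\lambda^2}\Big)-(p-1)(n-N-p)
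\]
is largest at $\lambda=\lambda_*$, and is positive there exactly when $N>\nu$.
The same formula shows why the method gives nothing for $p=1,2$. We do not know
whether other necks allow smaller codimension. Surgeries of codimension three
would remove the higher connectivity assumptions from Theorem \ref{converse}.
The exclusion of $n-2p=1,2,3$ is made for the sake of the topological arguments
in \S4, and plays no part in Theorem \ref{surgery}.

When $M$ is not simply connected, $H^p(M;\R)=0$ is not sufficient, since
$\RR^p>0$ lifts to every cover. For infinite fundamental groups there are
further obstructions, coming from bounded and $L^2$ harmonic forms on the
universal cover \cite{ELR,ER88}. Corollary \ref{handles} applies in this
setting, but it is an open problem to close the gap between its hypothesis and
those obstructions.

\end{document}
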